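\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}[1]{B^{#1}_{p,\infty}}

\title{A short proof of ill-posedness\\ for the Camassa--Holm equation in $B^\sigma_{p,\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yu and Zhu proved that a solution of the Camassa--Holm equation can be discontinuous at $t=0$ in $\B{\sigma}(\R)$. We give a short proof that uses no nonlinear estimate in any Besov space. The initial momentum is $x_+^\alpha e^{-x}$. Its support moves to the right, so the difference between the initial momentum and any later one retains the whole singularity at the origin. This gives a lower bound at every positive time. The same datum works for the $b$-family and the Novikov equation, for all $1\le p\le\infty$ and $\sigma>1+1/p$.
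\end{abstract}

\section{Introduction}

Let $G(x)=\frac12e^{-|x|}$ be the kernel of $(1-\pa_x^2)^{-1}$. The Camassa--Holm equation on the line is
\begin{equation}\label{CH}
u_t+uu_x=-\pa_xG*\big(u^2+\tfrac12u_x^2\big),\qquad u(0)=u_0 .
\end{equation}
By a \emph{solution} we mean a distributional solution in
\[
L^\infty(0,T;\B{\sigma})\cap C([0,T];\B{\sigma-1}).
\]
For $1\le p\le\infty$ and $\sigma>\max\{3/2,1+1/p\}$, every $u_0\in\B{\sigma}$ has a unique solution $u(t)=S_t(u_0)$ for some $T>0$ (Danchin \cite{D}; see also \cite[Chapter 3]{BCD}). We use this fact only to know that $S_t$ is defined.

The main theorem of Li, Yu and Zhu \cite[Theorem 1.1]{LYZ} states that for $1\le p\le\infty$ and $\sigma>2+\max\{3/2,1+1/p\}$ there are $u_0\in\B{\sigma}$ and $\ep_0>0$ with
\begin{equation}\label{old}
\limsup_{t\to0^+}\|S_t(u_0)-u_0\|_{\B{\sigma}}\ge\ep_0 .
\end{equation}
Since $2+\max\{3/2,1+1/p\}\ge3+1/p$, it is contained in the following theorem. Here $x_+^\alpha$ means $x^\alpha$ for $x>0$ and $0$ for $x\le0$.

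\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $\sigma>3+1/p$. Put
\begin{equation}\label{data}
\alpha=\sigma-2-\tfrac1p,\qquad m_0(x)=x_+^\alpha e^{-x},\qquad u_0=G*m_0 .
\end{equation}
Then $u_0\in\B{\sigma}$, and there is $\ep_0=\ep_0(\sigma,p)>0$ such that, on any interval of existence $[0,T]$,
\[
\|S_t(u_0)-u_0\|_{\B{\sigma}}\ge\ep_0\qquad\text{for every }t\in(0,T].
\]
\end{theorem}

\paragraph{Previous results.}
The proof in \cite{LYZ} takes a lacunary series for $u_0$ and bounds dyadic blocks of $u_0^2$ from below. It then estimates $S_t(u_0)-u_0$ in three Besov norms, deduces a bound on the second-order Taylor remainder in time, and matches the time to the frequency.

The same authors extended \eqref{old} to $\sigma>\max\{3/2,1+1/p\}$ in \cite{LYZ2} and to $\sigma>1+1/p$ in \cite[Corollary 1.1]{YLZ}. At $\sigma=1+1/p$ there is norm inflation \cite{GLMY}. The argument of \cite{YLZ} is the simplest earlier one that we know. It keeps the lacunary series, the Besov product laws and the Taylor remainder, and handles the main term by a commutator estimate. For $\sigma\le3/2$ it also uses paraproducts. Li and Yu \cite{LY} prove discontinuous dependence on the data in $\B{\sigma}$ for the Euler equations and a class of one-dimensional transport equations, using lacunary data and a chain of approximate solutions.

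\paragraph{What is new.}
The main contribution is the proof in Section 2. It needs no lacunary series, product law, commutator estimate, Taylor expansion or approximate solution. Its only tool from harmonic analysis is Bernstein's inequality, and the equation enters only through a scalar linear ODE along characteristics. It also replaces the $\limsup$ in \eqref{old} by a bound at every positive time.

Section 3 is not needed for Theorem \ref{main}. It shows that the method reaches the best known range $\sigma>1+1/p$, covers the other equations treated in \cite{LYZ}, and gives discontinuity of $S_t$ at each fixed time.

\paragraph{Sources of the ideas.}
The transport of the momentum $u-u_{xx}$, and hence of its sign and support, is classical; see Constantin \cite{C1,C2}. Inci \cite{I} used it to prove nonuniform dependence in Sobolev spaces. Displacing a singularity to test the continuity of a solution map is the idea behind examples of Kato \cite{K} for the Burgers equation and of Misio{\l}ek and Yoneda \cite{MY} for the Euler equations; see also \cite{MVY}. In Section 3 we follow $u-u_x$ along characteristics, a device from the study of wave breaking \cite{Br}.

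\section{Proof of Theorem \ref{main}}

We use the usual dyadic blocks: $\widehat{\Delta_{-1}f}=\chi\hat f$ and $\widehat{\Delta_jf}=\varphi(2^{-j}\cdot)\hat f$ for $j\ge0$, where $\chi\in C_c^\infty(\R)$, $\varphi\in C_c^\infty(\R\setminus\{0\})$ and $\sum_{j\ge-1}\Delta_j=\mathrm{Id}$. The norm is $\|f\|_{\B{s}}=\sup_{j\ge-1}2^{js}\|\Delta_jf\|_{L^p}$. Bernstein's inequality \cite[Lemma 2.1]{BCD} states that
\begin{equation}\label{bern}
\|\pa_x^n\Delta_jf\|_{L^r}\le C_n2^{j(n+1/p-1/r)}\|\Delta_jf\|_{L^p},\qquad n\ge0,\quad p\le r\le\infty .
\end{equation}
In particular $\pa_x$ is bounded from $\B{s}$ to $\B{s-1}$. Let $C_b^n$ be the space of functions with bounded continuous derivatives up to order $n$. If $u$ is a solution and $\sigma>n+1/p$, then by \eqref{bern} the series $\sum_j\Delta_ju(t)$ converges in $C^n_b$ uniformly in $t$, so $u\in C([0,T];C_b^n)$.

The following lemma is a case of the standard bound for finite differences. We include its proof.

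\begin{lemma}\label{edge}
Let $a>0$. If $g\in\B{a+1/p}$ vanishes on $(-\infty,0]$, then
\[
|g(h)|\le C_a\,h^a\,\|g\|_{\B{a+1/p}}\qquad\text{for all }h>0 .
\]
\end{lemma}

\begin{proof}
Let $\delta_hf(x)=f(x)-f(x-h)$ and fix an integer $N>a$. Since $g$ vanishes at $0,-h,-2h,\dots$, we have $g(h)=(\delta_h^Ng)(h)$. For smooth $f$, the norm $\|\delta_h^Nf\|_{L^\infty}$ is at most $2^N\|f\|_{L^\infty}$ and at most $h^N\|f^{(N)}\|_{L^\infty}$. Hence \eqref{bern} gives
\[
|g(h)|\le\sum_{j\ge-1}\|\delta_h^N\Delta_jg\|_{L^\infty}
\le C\|g\|_{\B{a+1/p}}\sum_{j\in\mathbb Z}2^{-ja}\min\{1,(2^jh)^N\}.
\]
Splitting the last sum at $2^jh=1$ gives two geometric series, each at most $Ch^a$.
\end{proof}

\paragraph{Step 1: $u_0\in\B{\sigma}$.}
This step needs only $\alpha>-1$. By the Gamma integral,
\[
\widehat{u_0}(\xi)=\Gamma(\alpha+1)(1+i\xi)^{-\alpha-1}(1+\xi^2)^{-1}.
\]
Thus $\Delta_{-1}u_0$ is a Schwartz function, and for $j\ge0$
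\[
\Delta_ju_0(x)=2^{-j(\alpha+2)}K_j(2^jx),\qquad
\widehat{K_j}(\xi)=\frac{\Gamma(\alpha+1)\,\varphi(\xi)}{(2^{-j}+i\xi)^{\alpha+1}(2^{-2j}+\xi^2)} .
\]
As $\varphi$ has compact support away from $0$, the $\widehat{K_j}$ form a bounded family of Schwartz functions, and so do the $K_j$. Therefore $2^{j\sigma}\|\Delta_ju_0\|_{L^p}=\|K_j\|_{L^p}\le C$.

\paragraph{Step 2: the momentum leaves the origin.}
Let $u(t)=S_t(u_0)$. Since $\sigma>3+1/p$, we have $u\in C([0,T];C_b^3)$, and then $u_t\in C([0,T];C_b^2)$ by \eqref{CH}. So $m=u-u_{xx}$ is $C^1$ in $(t,x)$. Applying $1-\pa_x^2$ to \eqref{CH} gives
\[
m_t+um_x=-2u_xm,\qquad m(0)=m_0 .
\]
Let $q$ be the flow of $u$, that is, $q_t=u(t,q)$ and $q(0,x)=x$. Each $q(t,\cdot)$ is an increasing bijection of $\R$, and
\begin{equation}\label{mom}
m(t,q(t,x))=m_0(x)\exp\Big(-2\int_0^tu_x(\tau,q(\tau,x))\,d\tau\Big).
\end{equation}
Hence $m(t)$ is zero on $(-\infty,q(t,0)]$ and positive elsewhere. It follows that $u=G*m>0$. So $t\mapsto q(t,0)$ is strictly increasing, and $q(t,0)>0$ for $t>0$.

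\paragraph{Step 3: conclusion.}
Fix $t\in(0,T]$. By Step 2, the function $g=m_0-m(t)$ vanishes on $(-\infty,0]$, and $g(h)=h^\alpha e^{-h}$ for $0<h<q(t,0)$. For these $h$, Lemma \ref{edge} with $a=\alpha$ gives
\[
e^{-h}\le C_\alpha\|(1-\pa_x^2)(u_0-u(t))\|_{\B{\sigma-2}}\le C\|u(t)-u_0\|_{\B{\sigma}},
\]
where $C$ depends only on $\sigma$ and $p$. Letting $h\to0$ proves the theorem with $\ep_0=1/C$. \qed

\section{Complements}

\subsection{Lower regularity and related equations}

Consider
\begin{equation}\label{gen}
u_t+u^ku_x=F:=-\pa_xG*f_1-G*f_2
\end{equation}
in the following two cases:
\[
\begin{array}{llll}
b\text{-family }(b\in\R):& k=1,& f_1=\frac b2u^2+\frac{3-b}2u_x^2,& f_2=0;\\[4pt]
\text{Novikov equation}:& k=2,& f_1=u^3+\frac32uu_x^2,& f_2=\frac12u_x^3 .
\end{array}
\]
Equation \eqref{CH} is the member $b=2$ of the $b$-family. The momentum satisfies
\[
m_t+u^km_x=-b\,u^{k-1}u_xm,
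\]
with $b=3$ for the Novikov equation. So Section 2 applies unchanged, except that $q$ is the flow of $u^k$ and $bu^{k-1}u_x$ replaces $2u_x$ in \eqref{mom}. This already gives the other results of \cite{LYZ}, including Theorem 1.2 there (Novikov equation, $p=2$, $\sigma>7/2$).

For smaller $\sigma$ the momentum need not be $C^1$, and we use $u-u_x$ instead.

\begin{theorem}\label{low}
Let $1\le p\le\infty$ and $\sigma>1+1/p$, and define $u_0$ by \eqref{data}. Then $u_0\in\B{\sigma}$, and there is $\ep_0=\ep_0(\sigma,p)>0$ such that every solution of \eqref{gen} with datum $u_0$ satisfies
\[
\|u(t)-u_0\|_{\B{\sigma}}\ge\ep_0\qquad\text{for all sufficiently small }t>0 .
\]
\end{theorem}

For \eqref{CH}, Danchin's theorem supplies such a solution even when $\sigma\le3/2$. Indeed, Step 1 with $p=1$ gives $u_0\in B^{\alpha+3}_{1,\infty}$ with $\alpha+3>2$, and this space embeds in $\B{\sigma}$ by \eqref{bern}.

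\begin{proof}
Since $\alpha>-1$, Step 1 gives $u_0\in\B{\sigma}$. Put
\[
w=u-u_x,\qquad Jf(x)=(1+\pa_x)^{-1}f(x)=\int_{-\infty}^xe^{y-x}f(y)\,dy .
\]
Then $w(0)=Jm_0=x_+^{\alpha+1}e^{-x}/(\alpha+1)$. Let $q$ be the flow of $u^k$. We claim that $w(t)$ vanishes on $(-\infty,q(t,0)]$.

We have $u\in C([0,T];C_b^1)$. The same holds for $F$, because $F_x=f_1-G*f_1-G'*f_2$. Thus $u$ and $q$ are $C^1$ in $(t,x)$, and
\[
q_x=\exp\int_0^t(u^k)_x(\tau,q)\,d\tau,\qquad u(t,q)=u_0+\int_0^tF(\tau,q)\,d\tau .
\]
Differentiating the second identity in $x$ gives
\[
u_x(t,q)\,q_x=u_0'+\int_0^tF_x(\tau,q)\,q_x\,d\tau .
\]
So $u_x(t,q)$ is $C^1$ in $t$, with derivative $(F_x-ku^{k-1}u_x^2)(t,q)$. Now use the identities
\[
F-F_x=-f_1+J(f_1-f_2),\qquad u^{k+1}=J\big(u^{k+1}+(k+1)u^ku_x\big).
\]
They yield
\begin{equation}\label{w}
\frac{d}{dt}\,w(t,q)=(P+JQ)(t,q),
\end{equation}
where
\[
P=ku^{k-1}u_x^2-f_1+\tfrac12u^{k+1},\qquad
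Q=f_1-f_2-\tfrac12u^{k+1}-\tfrac{k+1}2u^ku_x .
\]
(For \eqref{CH}, $P=-\frac12(u+u_x)w$ and $Q=\frac12w^2$.) Substituting $u_x=u$ gives $f_1=(k+\frac12)u^{k+1}$ and $f_2=\frac{k-1}2u^{k+1}$, hence $P=Q=0$. So $P$ and $Q$, as polynomials in $u$ and $u_x$, are divisible by $w$. Since $u$ and $u_x$ are bounded, $|P|+|Q|\le C|w|$.

Let $M(t)=\sup_{x\le0}|w(t,q(t,x))|=\sup_{y\le q(t,0)}|w(t,y)|$. Then $M(0)=0$. Since $|JQ(y)|\le\sup_{z\le y}|Q(z)|$, equation \eqref{w} gives $M(t)\le C\int_0^tM(\tau)\,d\tau$. By Gronwall's inequality $M\equiv0$, which is the claim.

Finally, $q_t(0,0)=u_0(0)^k>0$, so $q(t,0)>0$ for all small $t>0$. For such $t$ and $0<h<q(t,0)$, Lemma \ref{edge} with $a=\alpha+1$ and $g=w(0)-w(t)$ gives
\[
\frac{e^{-h}}{\alpha+1}\le C\|w(0)-w(t)\|_{\B{\sigma-1}}\le C'\|u(t)-u_0\|_{\B{\sigma}},
\]
with constants depending only on $\sigma$ and $p$. Let $h\to0$.
\end{proof}

\subsection{Discontinuity with respect to the data}

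\begin{corollary}
In the setting of Theorem \ref{main}, there is $\ep_1>0$ such that
\[
\|S_t(u_0)-S_s(u_0)\|_{\B{\sigma}}\ge\ep_1\qquad\text{whenever }0\le s<t\le T .
\]
Moreover, for each fixed $t\in(0,T]$,
\[
\liminf_{\lambda\to1^-}\|S_t(\lambda u_0)-S_t(u_0)\|_{\B{\sigma}}\ge\ep_1 ,
\]
so $S_t$ is discontinuous at $u_0$ in the norm of $\B{\sigma}$.
\end{corollary}

\begin{proof}
Let $L=T\sup_{[0,T]\times\R}|u_x|$. By Step 2, $q(s,0)<q(t,0)$, and the function
\[
g(y)=m(s,q(s,0)+y)-m(t,q(s,0)+y)
\]
vanishes for $y\le0$. Take $x>0$ so small that $q(s,x)<q(t,0)$, and let $h=q(s,x)-q(s,0)$. Then $0<h\le e^Lx$, and \eqref{mom} gives $g(h)\ge e^{-2L}x^\alpha e^{-x}$. Apply Lemma \ref{edge} as in Step 3 and let $x\to0$. Since the norm is translation invariant, the first assertion follows with $\ep_1=e^{-(\alpha+2)L}\ep_0$.

For $0<\lambda<1$, the function $\lambda u(\lambda t,x)$ solves \eqref{CH} on $[0,T]$ with datum $\lambda u_0$. Hence
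\[
\|S_t(\lambda u_0)-S_t(u_0)\|_{\B{\sigma}}
=\|\lambda u(\lambda t)-u(t)\|_{\B{\sigma}}
\ge\lambda\ep_1-(1-\lambda)\|u(t)\|_{\B{\sigma}},
\]
which proves the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Br} L. Brandolese, Local-in-space criteria for blowup in shallow water and dispersive rod equations, Comm. Math. Phys. 330 (2014), 401--414; arXiv:1210.7782.

\bibitem{C1} A. Constantin, Existence of permanent and breaking waves for a shallow water equation: a geometric approach, Ann. Inst. Fourier 50 (2000), 321--362.

\bibitem{C2} A. Constantin, Finite propagation speed for the Camassa--Holm equation, J. Math. Phys. 46 (2005), 023506.

\bibitem{D} R. Danchin, A few remarks on the Camassa--Holm equation, Differential Integral Equations 14 (2001), 953--988.

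\bibitem{GLMY} Z. Guo, X. Liu, L. Molinet, Z. Yin, Ill-posedness of the Camassa--Holm and related equations in the critical space, J. Differential Equations 266 (2019), 1698--1707.

\bibitem{I} H. Inci, On the well-posedness of the Holm--Staley $b$-family of equations, arXiv:1511.07235.

\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{LY} J. Li, Y. Yu, Ill-posedness in $B^s_{p,\infty}$ of the Euler equations: Non-continuous dependence, arXiv:2509.12619.

\bibitem{LYZ} J. Li, Y. Yu, W. Zhu, Ill-posedness for the Camassa--Holm and related equations in Besov spaces, J. Differential Equations 306 (2022), 403--417; arXiv:2104.05973.

\bibitem{LYZ2} J. Li, Y. Yu, W. Zhu, Sharp ill-posedness for the generalized Camassa--Holm equation in Besov spaces, J. Evol. Equ. 22 (2022); arXiv:2111.03540.

\bibitem{MVY} G. Misio{\l}ek, X.-T. Vu, T. Yoneda, Regularity of solution maps of the generalized surface quasi-geostrophic equations, arXiv:2603.12944.

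\bibitem{MY} G. Misio{\l}ek, T. Yoneda, Continuity of the solution map of the Euler equations in H\"older spaces and weak norm inflation in Besov spaces, Trans. Amer. Math. Soc. 370 (2018), 4709--4730.

\bibitem{YLZ} Y. Yu, J. Li, W. Zhu, Nonexistence of H\"older continuous solution for the Camassa--Holm equation in Besov spaces, arXiv:2401.11097.

\end{thebibliography}
\end{document}
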